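\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ent}{ent}

\begin{document}
\title[LDP for Enhanced Log-Correlated Processes]{Large Deviation Principles for Enhanced Log-Correlated Processes and Plateau's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

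\begin{abstract}
We prove large deviation principles for the Gaussian loop of Hurst parameter $H=0$, when the noise intensity and the Fourier cut-off are removed together. The Cameron--Martin energy is replaced by the area of a minimal surface. This holds for the curve itself, for its signature and for differential equations driven by it, in sharp ranges of the cut-off. For parallel transport we obtain a sample path principle, up to and including the critical cut-off, whose rate function contains a Born--Infeld term and a bubbling term.
\end{abstract}

\maketitle

\noindent\textrm{R\'esum\'e: }\textit{Nous \'etablissons des principes de grandes d\'eviations pour le lacet gaussien log-corr\'el\'e et son transport parall\`ele. La fonction de taux fait intervenir l'aire des surfaces minimales.}

\section{Introduction}

We prove large deviation principles (LDP) for a Gaussian loop in $\R^d$ with logarithmic covariance, and for the differential equations it drives. For Gaussian rough paths the rate function is half the squared Cameron--Martin norm. See \cite{LQZ} for Brownian motion, \cite{MS} for fractional Brownian motion with $H>1/4$, and Friz and Victoir \cite{FV07,FV10} for general Gaussian processes. These results rest on the weak continuity of iterated integrals on Cameron--Martin balls. At the endpoint $H=0$ weak continuity fails, the norm is conformally invariant, and the rate function turns into an area.

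The loop is only a distribution. We keep its first $n$ Fourier modes, call the result $X^n$, and let $n\to\infty$ as the intensity $\eps$ tends to $0$. There are three results.

\begin{enumerate}
\item If $\eps^2n\to\lambda\in[0,\infty)$, then $\eps X^n$ and its parallel transport, in any gauge field of bounded curvature, satisfy a sample path LDP (Theorem \ref{main}). The good rate function is explicit and has three parts: the energy of the limiting loop, a cost for area created at the cut-off scale, and a cost for concentration of energy.
\item If $\eps^2n\to0$, the signature and the endpoint of every smooth driftless equation satisfy an LDP. The rate at $y$ is the relaxed least area of a disc whose boundary steers the system to $y$ (Theorem \ref{arealaw}).
\item If $\eps\log n\to0$, the probability that $\eps X^n$ follows a Jordan curve decays like $\exp(-a/\eps^2)$, where $a$ is the least area in Plateau's problem. On this event the harmonic extension of $\eps X^n$ is close to a minimal disc (Theorem \ref{plateau}).
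\end{enumerate}
Neither $\eps^2n\to0$ in (2) nor $\eps\log n\to0$ in (3) can be weakened.

For $H\le1/4$ the usual approximations have no rough path limit \cite{CQ}. Square-integrable lifts are necessarily non-local \cite{CF}; see \cite{Xu} for recent constructions. Hairer \cite{Ha} describes the typical behaviour of smoothed equations with attenuated noise, and joint limits in intensity and cut-off for stochastic PDEs appear in \cite{HW}. In string theory, Polyakov \cite{Po} proposed to integrate the Gaussian weight of our loop over reparametrisations. A formal saddle point argument then gives the minimal area \cite{Ry,MO}, and Theorem \ref{plateau} is a rigorous statement of this kind. The determinant in Theorem \ref{main} is the Born--Infeld determinant of \cite{FT}. Linear growth of rate functions for Gaussian quadratic forms is known from \cite{BD}. Our treatment of concentration follows the idea of relaxed energies \cite{BBC}. The link between curvature bounds and bi-invariant Finsler distances is classical; see \cite{En}. In \cite{LN} the loops are fixed and the connection is random, while here it is the other way round.

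\subsection{Loops, Energy and Area}

Fix $d\ge2$ and identify $\T=\R/2\pi\mathbb Z$ with the boundary of the unit disc $D$. For $x\in L^2(\T,\R^d)$ let $u=u^x$ be its Poisson extension. The Douglas energy
\[
\cE(x)=\frac12\int_D|\nabla u|^2
\]
is invariant under translations of $\R^d$ and M\"obius maps of $D$. Let $\cH$ be the Hilbert space of loops of mean zero with $|x|_\cH^2=2\cE(x)<\infty$. It embeds compactly in $L^2$. The trigonometric polynomials of degree at most $n$ in $\cH$ form the subspace $\cH_n$.

We give $\bigwedge^2\R^d$ the mass norm, $|\beta|=\min\{\sum|v_i\wedge w_i|:\beta=\sum v_i\wedge w_i\}$, where $|v\wedge w|$ is the area of a parallelogram. Its dual is the space of antisymmetric matrices $\omega$ with the operator norm, through $\omega(v\wedge w)=v^T\omega w$. In polar coordinates put
\[
e_x(\theta)=\frac12\int_0^1|\nabla u|^2\,r\,dr,\qquad
\beta_x(\theta)=\int_0^1\partial_ru\wedge\partial_\theta u\,dr .
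\]
Then
\begin{equation}\label{areaenergy}
|\beta_x(\theta)|\le\int_0^1|\partial_ru\wedge\partial_\theta u|\,dr\le e_x(\theta),\qquad\int_\T e_x=\cE(x).
\end{equation}
For a Lipschitz loop $x$, let $\Area(x)$ be the infimum of $\int_D|\partial_1\psi\wedge\partial_2\psi|$ over Lipschitz maps $\psi:\overline D\to\R^d$ with boundary values $x$. The following fact is classical \cite{Do,Co}.

\begin{lemma}\label{douglas}
If $x$ is smooth, then $\Area(x)=\inf_\varphi\cE(x\circ\varphi)$, where $\varphi$ runs over the orientation preserving diffeomorphisms of $\T$ which fix $0$.
\end{lemma}

\begin{proof}
The area does not depend on the parametrisation, so \eqref{areaenergy} gives one inequality. For the other, approximation in $W^{1,2}$ allows us to use smooth $\psi$. Take global isothermal coordinates on $\overline D$, fixing the point $1$, for the metric $|d\psi|^2+\delta|dz|^2$. In these coordinates the Dirichlet energy of $\psi$ is at most the area of this metric, which tends to the area of $\psi$ as $\delta\to0$. Now apply Dirichlet's principle.
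\end{proof}

\subsection{The Log-Correlated Process}

Let $\xi_k,\eta_k$ be independent standard Gaussian vectors in $\R^d$ and
\[
X^n_\theta=\sum_{k=1}^n\frac{\xi_k\cos k\theta+\eta_k\sin k\theta}{\sqrt{\pi k}} .
\]
This is the standard Gaussian vector of $\cH_n$. The covariance of each component converges to $-\pi^{-1}\log|e^{i\theta}-e^{i\theta'}|$. Periodic fractional Brownian motion has coefficients of order $k^{-H-1/2}$, so we are in the case $H=0$; compare \cite{FKS}. The L\'evy area of $X^n$ is $\sum_{k\le n}\xi_k\wedge\eta_k$, which has no limit.

Throughout, $n=n(\eps)\to\infty$ as $\eps\to0$, and every LDP has speed $\eps^{-2}$. For $h\in\cH_n$ and a symmetric Borel set $B\subset\cH_n$, the Cameron--Martin formula and Jensen's inequality give
\begin{equation}\label{shift}
\PP(\eps X^n\in h+B)\ge e^{-\cE(h)/\eps^2}\,\PP(\eps X^n\in B).
\end{equation}

\subsection{The Enhanced Process}

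Let $G$ be a connected Lie group with a bi-invariant Riemannian metric, that is, the product of a compact group and a vector group. We use matrix notation. Let $A$ be a smooth one-form on $\R^d$ with values in the Lie algebra $\mathfrak g$.

\smallskip
\textbf{Assumption:} The curvature $F_x(v\wedge w)=(\partial_vA)_xw-(\partial_wA)_xv+[A_xv,A_xw]$ is a bounded function of $x\in\R^d$.
\smallskip

The equation $dY=Y A_x(dx)$ covers L\'evy's area, line integrals of compactly supported forms, and linear equations on compact groups. For a path $\gamma$, let $P(\gamma)$ be the endpoint of its solution started at $1$. Put
\[
K_0=\{\Ad_{P(\gamma)}F_y(v\wedge w):\ \gamma\text{ a smooth path from $0$ to $y$},\ v,w\text{ orthonormal}\},
\]
and let $K$ be the closed convex hull of $K_0$. It is compact and symmetric. By the Ambrose--Singer theorem \cite{AS}, $K$ spans the Lie algebra of the holonomy group $\Hol$ at $0$. Both $K_0$ and $K$ are invariant under $\Ad(\Hol)$. Let $|\cdot|_K\in[0,\infty]$ be the gauge of $K$, and
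\[
\rho(g,g')=\inf\Big\{\int|c^{-1}\dot c|_K:\ c\text{ an absolutely continuous path from $g$ to $g'$}\Big\}.
\]
This distance may be infinite. It dominates a multiple of the Riemannian distance, is left-invariant, and is right-invariant under $\Hol$. For $W:[0,2\pi]\to G$ put $\Var(W)=\sup\sum_i\rho(W_{t_i},W_{t_{i+1}})$, the supremum being over all dissections.

Solutions of $\dot c=c\,\xi$ converge uniformly when $\xi$ converges weakly in $L^1$. The $K$-valued controls form a weakly compact set, in which the $K_0$-valued step functions are dense. Hence $\rho$ is lower semicontinuous, and
\begin{equation}\label{bang}
\{\rho(1,\cdot)\le t\}=\overline{\Big\{e^{t_1\kappa_1}\cdots e^{t_m\kappa_m}:\ \kappa_i\in K_0,\ t_i\ge0,\ \sum t_i\le t\Big\}} .
\end{equation}

A loop $x\in\cH$ need not be continuous, so we solve the equation in the radial gauge. By Cauchy--Schwarz,
\begin{equation}\label{radial}
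\int_\T\int_{r_0}^1|\partial_ru|\,dr\,d\theta\le C\sqrt{(1-r_0)\cE(x)},\qquad r_0\ge\tfrac12 .
\end{equation}
Thus almost every radius is mapped to a path of finite length, which starts at $u(0)=0$. Let $P^x(r,\theta)$, $0\le r\le1$, be the transport along it, and
\[
R^x(r,\theta)=\Ad_{P^x(r,\theta)}\circ F_{u(r,\theta)},\qquad
\Omega^x(\theta)=\int_0^1R^x(r,\theta)(\partial_ru\wedge\partial_\theta u)\,dr .
\]
We have $|R^x(r,\theta)\beta|_K\le|\beta|$, and therefore $|\Omega^x|_K\le e_x$.

\begin{definition}
For $x\in\cH$ and $b\in L^1(\T,\bigwedge^2\R^d)$, let $Z=Z^{x,b}$ solve
\[
\dot Z_\theta=Z_\theta\big(\Omega^x(\theta)+R^x(1,\theta)b_\theta\big),\qquad Z_0=1 .
\]
Put $Y_\theta=Z_\theta P^x(1,\theta)$ and $U=Z_{2\pi}$, and write
\[
\Phi(x,b)=(x,Y,U)\in\mathcal X:=L^2(\T,\R^d)\times L^0([0,2\pi],G)\times G .
\]
Here $L^0$ is metrised by convergence in measure. The enhanced process is $\mathbf X^\eps=\Phi(\eps X^n,0)$.
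\end{definition}

Note that $Z$ takes values in $\Hol$. The next lemma is the non-abelian Stokes formula.

\begin{lemma}\label{stokes}
If $x\in\cH$ is smooth, then $\dot Y=Y(A_x\dot x+F_xb)$, $Y_0=P^x(1,0)$ and $U=Y_{2\pi}Y_0^{-1}$.
\end{lemma}

\begin{proof}
Let $P=P^x$, $a_r=A_u\partial_ru$, $a_\theta=A_u\partial_\theta u$ and $\Theta=(Pa_\theta-\partial_\theta P)P^{-1}$. From $\partial_rP=Pa_r$ we get
\[
\partial_r\Theta=\Ad_P\big(\partial_ra_\theta-\partial_\theta a_r+[a_r,a_\theta]\big)=R^x(\partial_ru\wedge\partial_\theta u).
\]
As $\Theta=0$ at $r=0$, we have $Pa_\theta=\partial_\theta P+\Omega^xP$ at $r=1$. Now differentiate $Y=ZP$.
\end{proof}

So $\mathbf X^\eps$ consists of $\eps X^n$, the ordinary parallel transport along it, and its total holonomy. The increments $Y_s^{-1}Y_t$ and the conjugacy class of $U$ do not depend on our choice of $Y_0$. The parameter $b$ is a perturbation of the L\'evy area of $x$.

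\section{Wiener Chaos and Toeplitz Forms}

For $x\in\cH$ write $u^x=\operatorname{Re}f$ with $f:D\to\mathbb C^d$ holomorphic, so that $f'=\partial_1u-i\partial_2u$. For a bounded measurable function $M$ from $\T$ to the Hermitian $d\times d$ matrices, put
\[
Q_M(x)=\frac12\int_D\overline{f'}^{\,T}M(\arg z)f'.
\]
If $M=m+i\omega$ with $m(\theta)$ scalar and $\omega(\theta)$ real antisymmetric, then
\begin{equation}\label{QM}
Q_M(x)=\int_\T\big(m\,e_x+\omega(\beta_x)\big)\,d\theta .
\end{equation}
The following lemma combines Berezin's inequality \cite{Be} with Szeg\H o's limit theorem.

\begin{lemma}\label{laplace}
If $\sup_\theta|M(\theta)|<1$, then
\[
\frac1n\log\EE\exp Q_M(X^n)\le-\frac1{2\pi}\int_\T\log\det(1-M)\,d\theta .
\]
If $M$ is continuous, the left side converges to the right side as $n\to\infty$.
\end{lemma}

\begin{proof}
For $X^n$ we have $f'=\sum_{k\le n}(\xi_k-i\eta_k)p_k$, where the functions $p_k=\sqrt{k/\pi}\,z^{k-1}$ are orthonormal in $L^2(D)$. Hence the expectation is $\det(1-T)^{-1}$, where $T$ is the compression of multiplication by $M$ to the $\mathbb C^d$-valued polynomials of degree less than $n$.

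Let $\phi(t)=-\log(1-t)$. Jensen's inequality, applied to each eigenvector of $T$, bounds $\tr\phi(T)$ by the trace of the compression of $\phi(M)$. Since $|p_k|$ is radial, this trace is $\frac n{2\pi}\int\tr\phi(M)$.

The blocks of $T$ are $\frac{2\sqrt{jk}}{j+k}\widehat M(j-k)$. If $M$ is a trigonometric polynomial, $T$ is banded and $n^{-1}\tr T^p\to\frac1{2\pi}\int\tr M^p$ for each $p$. As $|T|\le\sup|M|$, this extends to continuous $M$. It remains to expand $\phi$ in a power series.
\end{proof}

Taking $M=t\in(0,1)$ gives
\begin{equation}\label{tail}
\PP\big(\cE(\eps X^n)\ge c\big)\le(1-t)^{-nd}e^{-tc/\eps^2}.
\end{equation}
Divide $\T$ into $n$ equal half-open arcs, which we call cells. For $x\in\cH_n$, let $\bar e_x(\theta)$ be the supremum of $e_x$ over the cell containing $\theta$.

\begin{lemma}\label{cells}
For $x\in\cH_n$ we have $\int_\T\bar e_x\le(1+4\pi)\cE(x)$.
\end{lemma}

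\begin{proof}
Fix $r$ and let $q(\theta)=f'(re^{i\theta})$. On a cell $I$,
\[
|I|\sup_I|q|^2\le\int_I|q|^2+2|I|\int_I|q||q'|.
\]
Sum over the cells, use $|I|=2\pi/n$ and $\|q'\|_{L^2}\le n\|q\|_{L^2}$, and integrate against $r\,dr/2$.
\end{proof}

\section{Weak Limits of Enhanced Loops}

This section is deterministic. For $W:[0,2\pi]\to G$ with $W_0=1$ we write
\[
W\cdot(x,Y,U)=(x,WY,W_{2\pi}U).
\]
The first lemma describes the failure of weak continuity of $\Phi$. Energy that stays spread out creates an area perturbation $b$. Energy that concentrates creates a factor $W$.

\begin{lemma}\label{weak}
Let $x_j\to h$ weakly in $\cH$, and put $\tilde x_j=x_j-h$.
\begin{enumerate}
\item Let $S_j\subset\T$ be measurable. Assume that $e_{\tilde x_j}1_{S_j^c}$ is uniformly integrable, that $\beta_{\tilde x_j}1_{S_j^c}\to b$ weakly in $L^1$, and that $\int_{S_j}e_{\tilde x_j}\to\mu$. Then, along a subsequence, $\Phi(x_j,0)\to W\cdot\Phi(h,b)$ for some $W$ with $W_0=1$ and $\Var(W)\le\mu$.
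\item If $x_j\to h$ in norm and $b_j\to b$ in $L^1$, then $\Phi(x_j,b_j)\to\Phi(h,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde u_j$ be the Poisson extension of $\tilde x_j$. Its gradient is bounded in $L^2(D)$ and tends to $0$ locally uniformly. By \eqref{radial}, $\int_0^1|\partial_r\tilde u_j|\,dr\to0$ in $L^1(\T)$. Gronwall's lemma then shows that $P^{x_j}\to P^h$ and $R^{x_j}\to R^h$ uniformly in $r$, in measure with respect to $\theta$. The maps $R^x$ are uniformly bounded, and $\int_D|\nabla u^h||\nabla\tilde u_j|\to0$. Expanding $u^{x_j}=u^h+\tilde u_j$ therefore gives
\[
\Omega^{x_j}=\Omega^h+\Delta_j+o_{L^1}(1),\qquad
\Delta_j=\int_0^1R^{x_j}(\partial_r\tilde u_j\wedge\partial_\theta\tilde u_j)\,dr,
\]
with $|\Delta_j|_K\le e_{\tilde x_j}$. This proves (2).

For (1), fix $r_0<1$ and let $\delta_j(\theta)=\sup_{r\ge r_0}|R^{x_j}(r,\theta)-R^h(1,\theta)|$. The range $r<r_0$ is negligible, so
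\[
|\Delta_j-R^h(1,\cdot)\beta_{\tilde x_j}|\le o(1)+\delta_je_{\tilde x_j}
\]
uniformly on $\T$. The functions $\delta_j$ are bounded, and they tend to $0$ in measure if first $j\to\infty$ and then $r_0\to1$. By uniform integrability, the left side multiplied by $1_{S_j^c}$ tends to $0$ in $L^1$. Hence
\[
\Omega_j':=\Omega^{x_j}-1_{S_j}\Delta_j\longrightarrow\Omega^h+R^h(1,\cdot)b\quad\text{weakly in }L^1 .
\]
Let $Z^j$ solve $\dot Z^j=Z^j\Omega_j'$ with $Z^j_0=1$. It takes values in $\Hol$ and converges uniformly to $Z^{h,b}$. The path $W^j=Z^{x_j,0}(Z^j)^{-1}$ satisfies
\[
\dot W^j=W^j\Ad_{Z^j}(1_{S_j}\Delta_j),
\]
so $\Var(W^j)\le\int_{S_j}e_{\tilde x_j}$. By Helly's theorem a subsequence converges at every point to some $W$. Lower semicontinuity of $\rho$ gives $\Var(W)\le\mu$.
\end{proof}

Conversely, every $W$ can be produced at the cost $\Var(W)$. The reason is that points have zero capacity: the loop can make a long thin excursion with almost no energy.

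\begin{lemma}\label{bubble}
Let $h\in\cH$ be smooth and $b\in L^1$. Let $W$ be a step function with $W_0=1$ and jumps $W_{\tau_i}=W_{\tau_i-}e^{t_i\kappa_i}$ at times $0<\tau_1<\dots<\tau_m<2\pi$, where $t_i>0$ and $\kappa_i\in K_0$. Then there are smooth $h_j\in\cH$ with
\[
\Phi(h_j,b)\to W\cdot\Phi(h,b),\qquad\limsup_j\cE(h_j)\le\cE(h)+\sum_it_i .
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\gamma:[0,1]\to\R^d$ be a smooth path from $x_0$ to $y$, let $v,w$ be orthonormal, and let $t,\delta>0$. We construct a smooth loop $c$, equal to $x_0$ near $\theta=0$, such that $\cE(c)\le t+\delta$ and $P(c)$ is within $\delta$ of $\exp(t\Ad_{P(\gamma)}F_y(v\wedge w))$.

For $\pi ka^2=t$, the map
\[
\psi(z)=y+a\big(\operatorname{Re}(z^k-1)\,v+\operatorname{Im}(z^k)\,w\big)
\]
has Dirichlet energy $t$. Its boundary runs $k$ times around a circle of radius $a$ through $y$. The transport for one turn is $\exp(\pi a^2F_y(v\wedge w)+O(a^3))$, so the total transport tends to $\exp(tF_y(v\wedge w))$ as $k\to\infty$. Fix a large $k$.

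Multiply $\psi-y$ by a smooth cut-off which vanishes for $|z-1|\le s$, equals $1$ for $|z-1|\ge2s$, and has gradient $O(1/s)$. This changes $\psi$ by $O(s)$ in $W^{1,2}$, and its boundary values by $O(s)$ in variation. On the set $|z-1|\le s$, where the map is now constant, replace it by
\[
\gamma\Big(\chi\Big(\frac{\log|z-1|}{\log s}\Big)\Big).
\]
Here $\chi$ is smooth and non-increasing, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. This adds $O(1/|\log s|)$ to the energy, and conjugates the transport by $P(\gamma)$. For small $s$ the boundary loop $c$ has the required properties, by Dirichlet's principle.

\emph{Step 2.} Write $Z=Z^{h,b}$ and $Y=ZP^h(1,\cdot)$. Since $Z_{\tau_i}\in\Hol$, we have $\Ad_{Z_{\tau_i}}^{-1}\kappa_i\in K_0$. Prefix the corresponding path by the reversed image of the radius at $\tau_i$. This gives a path $\gamma_i$ from $h(\tau_i)$ to some $y_i$, and orthonormal $v_i,w_i$, with
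\[
\Ad_{Y_{\tau_i}}\Ad_{P(\gamma_i)}F_{y_i}(v_i\wedge w_i)=\kappa_i .
\]
Let $c_i$ be given by Step 1 for these data and $t=t_i$. Compose $c_i-h(\tau_i)$ with M\"obius maps so that its support shrinks to $\tau_i$, and call the results $\phi_{i,j}$. They have the same energy, length and supremum as $c_i-h(\tau_i)$, and their energy concentrates at $\tau_i$. Let $h_j$ be $h+\sum_i\phi_{i,j}$ minus its mean. Then $\cE(h_j)\to\cE(h)+\sum_i\cE(c_i)$.

We find the limit of $\Phi(h_j,b)$ from Lemma \ref{stokes}. The initial values converge, because the supports stay away from $\theta=0$. Away from the $\tau_i$, the equation converges to the one for $Y$. On the support of $\phi_{i,j}$, the loop $h_j$ is a reparametrisation of $c_i$ up to $o(1)$ in supremum and in variation, and the term with $b$ is negligible. In the limit the solution is therefore multiplied on the right by $P(c_i)$ at time $\tau_i$. It has the form $W^\delta Y$, where $W^\delta$ has the jumps $Y_{\tau_i}P(c_i)Y_{\tau_i}^{-1}$. These tend to $e^{t_i\kappa_i}$ as $\delta\to0$, and a diagonal sequence finishes the proof.
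\end{proof}

\section{Large Deviation Results for $(\mathbf X^\eps)_{\eps>0}$}

In this section $\eps^2n\to\lambda\in[0,\infty)$. For antisymmetric $\omega$ with $|\omega|<1$, and $\beta\in\bigwedge^2\R^d$, put
\[
\Lambda(\omega)=-\frac\lambda{2\pi}\log\det(1+i\omega),\qquad
\ell(\beta)=\sup_{|\omega|<1}\big\{\omega(\beta)-\Lambda(\omega)\big\}.
\]
The function $\Lambda$ is convex, even and non-negative. The function $\ell$ is non-negative and $1$-Lipschitz, and $\ell(\beta)=|\beta|$ when $\lambda=0$. For $z\in\mathcal X$ define
\begin{equation}\label{J}
J(z)=\inf\Big\{\cE(h)+\int_\T\ell(b_\theta)\,d\theta+\Var(W):\ z=W\cdot\Phi(h,b)\Big\},
\end{equation}
where $h\in\cH$, $b\in L^1$ and $W_0=1$.

When $\lambda=0$ it is enough to use $b=0$. Indeed, $W'=Z^{h,b}(Z^{h,0})^{-1}$ solves $\dot W'=W'\Ad_{Z^{h,0}}R^h(1,\cdot)b$. By the invariance properties of $\rho$, we get $\Var(WW')\le\Var(W)+\int|b|$.

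Write $B(z,r)$ for the open balls of $\mathcal X$.

\begin{lemma}\label{upper}
For every $z\in\mathcal X$,
\[
\lim_{r\to0}\limsup_{\eps\to0}\eps^2\log\PP\big(\mathbf X^\eps\in B(z,r)\big)\le-J(z).
\]
\end{lemma}

\begin{proof}
Call a test a triple $\tau=(h_0,\omega,\sigma)$, where $h_0\in\bigcup_k\cH_k$, $\omega$ is continuous on $\T$ with $\sup|\omega|<1$, and $\sigma\in(0,1)$. For a union of cells $S$, let $M=i\omega$ off $S$ and $M=\sigma$ on $S$. With $\ent(s)=-s\log s-(1-s)\log(1-s)$, put
\begin{align*}
L(x;\tau,S)={}&\langle x,h_0\rangle_\cH-\cE(h_0)+Q_M(x-h_0)\\
&+\frac{\eps^2n}{2\pi}\int_\T\log\det(1-M)-\eps^2n\ent\Big(\frac{|S|}{2\pi}\Big).
\end{align*}
If $h_0\in\cH_n$, the Cameron--Martin formula and Lemma \ref{laplace} give
\[
\EE\exp\big(\eps^{-2}L(\eps X^n;\tau,S)\big)\le e^{-n\ent(|S|/2\pi)}.
\]
There are at most $e^{n\ent(k/n)}$ unions of $k$ cells. Hence
\begin{equation}\label{union}
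\PP\Big(\max_SL(\eps X^n;\tau,S)>c\Big)\le(n+1)e^{-c/\eps^2}.
\end{equation}

Fix $c<J(z)$ and a dense sequence of tests $\tau_1,\tau_2,\dots$. By \eqref{tail} there is $C$ such that $\PP(\cE(\eps X^n)>C)\le e^{-c/\eps^2}$ for small $\eps$. We claim that for some $j$ and all small $\eps$, no $x\in\cH_n$ satisfies
\begin{equation}\label{good}
\Phi(x,0)\in B(z,1/j),\qquad\cE(x)\le C,\qquad\max_{i\le j}\max_SL(x;\tau_i,S)\le c .
\end{equation}
Since $n=O(\eps^{-2})$, the claim and \eqref{union} prove the lemma.

If the claim is false, there are $\eps_j\to0$ and $x_j$ satisfying \eqref{good}. Then $x_j\to h$ weakly in $\cH$, where $h$ is the first component of $z$. By Lemma \ref{cells}, the functions $\bar e_j=\bar e_{x_j}$ are bounded in $L^1$. We now use the argument of the biting lemma. Pass to a subsequence along which $\int\min(\bar e_j,k)\to a_k$ for each integer $k$, and let $a=\lim a_k$. Choose $k_j\to\infty$ so slowly that $\int\min(\bar e_j,k_j)\to a$. Then
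\[
\int\big(\min(\bar e_j,k_j)-k\big)_+\to a-a_k,
\]
so $\min(\bar e_j,k_j)$ is uniformly integrable.

The set $S_j=\{\bar e_j>k_j\}$ is a union of cells, and $|S_j|\to0$. With $\tilde x_j=x_j-h$ we have $e_{\tilde x_j}\le2\bar e_j+2e_h$, so $e_{\tilde x_j}1_{S_j^c}$ is uniformly integrable. By \eqref{areaenergy} and the Dunford--Pettis theorem, a further subsequence satisfies the hypotheses of Lemma \ref{weak}(1) for some $b$ and $\mu$. Thus $z=W\cdot\Phi(h,b)$ with $\Var(W)\le\mu$.

Fix a test $\tau=(h_0,\omega,\sigma)$ of our sequence with $|h-h_0|_\cH\le1$, and let $j\to\infty$ in $L(x_j;\tau,S_j)\le c$. The first two terms of $L$ tend to $\cE(h)-\cE(h-h_0)$, and the last two tend to $-\int\Lambda(\omega)$. The middle term differs from $Q_M(\tilde x_j)$ by at most $C'|h-h_0|_\cH$, where $C'$ depends only on $C$. By \eqref{QM}, $Q_M(\tilde x_j)\to\int\omega(b)+\sigma\mu$. Letting $h_0\to h$ and $\sigma\to1$, we obtain
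\[
\cE(h)+\int_\T\big(\omega(b)-\Lambda(\omega)\big)+\mu\le c
\]
for all continuous $\omega$ with $\sup|\omega|<1$. By dominated convergence this also holds for simple functions $\omega$ with $\sup|\omega|<1$. By monotone convergence, the supremum of the integral over these is $\int\ell(b)$. Hence $J(z)\le c$, a contradiction.
\end{proof}

\begin{lemma}\label{lower}
For every $z\in\mathcal X$,
\[
I(z):=-\lim_{r\to0}\liminf_{\eps\to0}\eps^2\log\PP\big(\mathbf X^\eps\in B(z,r)\big)\le J(z).
\]
\end{lemma}

\begin{proof}
The function $I$ is lower semicontinuous. If $\lambda=0$ we take $b=0$ throughout.

\emph{Step 1.} We show that
\begin{equation}\label{noW}
I(\Phi(h,b))\le\cE(h)+\int_\T\ell(b).
\end{equation}
By Lemma \ref{weak}(2) we may assume that $h$ is a trigonometric polynomial and that $b$ is continuous. If $\lambda>0$, then $\Lambda$ has positive definite Hessian and blows up at the boundary of the unit ball. So there is a continuous $\omega$ with $\sup|\omega|<1$ and $\nabla\Lambda(\omega)=b$. If $\lambda=0$, take $\omega=0$. In both cases $\ell(b)=\omega(b)-\Lambda(\omega)$.

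Write $\eps X^n=h+\tilde x$ and define a probability measure $\tilde\PP$ by
\begin{equation}\label{tilt}
\eps^2\log\frac{d\tilde\PP}{d\PP}=\cE(h)+\langle\tilde x,h\rangle_\cH+Q_{i\omega}(\tilde x)-\eps^2\log\EE e^{Q_{i\omega}(X^n)} .
\end{equation}
By Lemma \ref{laplace} the last term tends to $-\int\Lambda(\omega)$. Under $\tilde\PP$ the loop $\tilde x$ is centred Gaussian, with covariance at most $C\eps^2$ times that of $X^n$. Hence $\tilde\EE\|\tilde x\|_{L^2}^2\to0$. Moreover $e_{\tilde x}(\theta)$ is a non-negative quadratic form in $\tilde x$, so
\[
\tilde\EE\,e_{\tilde x}(\theta)^2\le3\big(\tilde\EE\,e_{\tilde x}(\theta)\big)^2\le C(\eps^2n)^2 .
\]
For a continuous antisymmetric $\phi$ and small $|t|$, Lemma \ref{laplace} gives
\[
\eps^2\log\tilde\EE\exp\Big(\frac t{\eps^2}\int\phi(\beta_{\tilde x})\Big)\to\int\big(\Lambda(\omega+t\phi)-\Lambda(\omega)\big).
\]
The limit has derivative $\int\phi(b)$ at $t=0$. By Chebyshev's inequality, $\int\phi(\beta_{\tilde x})\to\int\phi(b)$ in $\tilde\PP$-probability.

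Let $\phi_1=\omega,\phi_2,\dots$ be dense among the continuous antisymmetric functions. For a large constant $C$, and $\delta_\eps\to0$ slowly, the event
\[
\|e_{\tilde x}\|_{L^2}\le C,\qquad\|\tilde x\|_{L^2}\le\delta_\eps,\qquad\max_{i\le1/\delta_\eps}\Big|\int\phi_i(\beta_{\tilde x}-b)\Big|\le\delta_\eps
\]
has $\tilde\PP$-probability at least $1/2$ for small $\eps$. Any sequence taken from these events as $\eps\to0$ satisfies the hypotheses of Lemma \ref{weak}(1) with $S_j=\emptyset$ and $\mu=0$. So $\mathbf X^\eps\to\Phi(h,b)$ uniformly on these events. On them the right side of \eqref{tilt} is $\cE(h)+\int\ell(b)+o(1)$, and \eqref{noW} follows.

\emph{Step 2.} By \eqref{noW} and Lemma \ref{bubble},
\[
I(W\cdot\Phi(h,b))\le\cE(h)+\int\ell(b)+\sum t_i
\]
for smooth $h$ and step functions $W$ as in that lemma. Lemma \ref{weak}(2) extends this to all $h\in\cH$.

Now let $W$ be any path with $W_0=1$ and $\Var(W)<\infty$. It has at most countably many discontinuities. Take a fine dissection $(s_k)$ of $[0,2\pi]$. By \eqref{bang}, each $W_{s_k}^{-1}W_{s_{k+1}}$ is arbitrarily close to a product of factors $e^{t_i\kappa_i}$ with $\sum t_i\le\rho(W_{s_k},W_{s_{k+1}})$. Place these jumps at distinct times just before $s_{k+1}$. We obtain step functions with $\sum t_i\le\Var(W)$ which converge to $W$ in measure and at $2\pi$. Lower semicontinuity of $I$ finishes the proof.
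\end{proof}

\begin{theorem}\label{main}
Let $\eps^2n\to\lambda\in[0,\infty)$. Then $(\mathbf X^\eps)_{\eps>0}$ satisfies a large deviation principle in $\mathcal X$, with the good rate function $J$ of \eqref{J}.
\end{theorem}

\begin{proof}
Lemmas \ref{upper} and \ref{lower} give the weak LDP \cite[Thm 4.1.11]{DZ}. Lemma \ref{weak}(1) with $S_j=\T$ shows that $\{\Phi(x,0):\cE(x)\le C\}$ is relatively compact. So \eqref{tail} gives exponential tightness, and \cite[Lemma 1.2.18]{DZ} applies.
\end{proof}

For the total holonomy the rate function is a distance, where Brownian noise would give a squared distance.

\begin{corollary}\label{wilson}
If $\eps^2n\to0$, the holonomy $U$ of $\eps X^n$ satisfies an LDP in $G$ with good rate function $\rho(1,\cdot)$.
\end{corollary}

\begin{proof}
Apply the contraction principle. Since $|\Omega^h|_K\le e_h$, we have
\[
\rho(1,W_{2\pi}Z^{h,0}_{2\pi})\le\Var(W)+\cE(h).
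\]
Equality is attained when $h=0$ and $W$ has a single jump.
\end{proof}

\begin{example}
Let a unit ball roll on the plane along $\eps X^n$. Here $G=SO(3)$ and $Av=v_1L_1+v_2L_2$, where $L_1,L_2,L_3$ is the standard basis of $\mathfrak{so}(3)$. Then $F=L_3$ and $K$ is the round unit ball. The rate of a rotation is its angle, whatever its axis.
\end{example}

\begin{corollary}\label{currents}
If $\eps^2n\to0$, the current $A\mapsto\oint_{\eps X^n}A$, defined on smooth compactly supported real one-forms, satisfies an LDP in the weak topology. The good rate function is
\[
\mathbf M(T)=\sup\{T(A):\ \sup|dA|\le1\},
\]
the least mass of a real $2$-current with boundary $T$.
\end{corollary}

\begin{proof}
Take $G=\R^m$ and $A=(A^1,\dots,A^m)$ in Corollary \ref{wilson}. Then
\[
\rho(0,y)=|y|_K=\sup\Big\{p\cdot y:\ \sup\Big|\sum p_i\,dA^i\Big|\le1\Big\}.
\]
The Dawson--G\"artner theorem \cite[Thm 4.6.9]{DZ} gives the LDP in the algebraic dual. If $\mathbf M(T)<\infty$, the Hahn--Banach and Riesz theorems show that $T$ is the boundary of a current of mass $\mathbf M(T)$, and none has smaller mass. In particular $T$ is a current, so the LDP restricts to the space of currents.
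\end{proof}

\begin{remark}\label{sharp}
For L\'evy's area take $G=\bigwedge^2\R^d$ and $A_xv=\frac12x\wedge v$, so that $U=\eps^2\sum_{k\le n}\xi_k\wedge\eta_k$ and $\rho(0,\beta)=|\beta|$. If $\lambda>0$, the choice $h=0$ and $b$ constant shows that the rate at $\beta\ne0$ is at most $2\pi\ell(\beta/2\pi)<|\beta|$. If $\eps^2n\to\infty$, this sum is not exponentially tight at speed $\eps^{-2}$, by the central limit and moderate deviation theorems. Thus $\eps^2n\to0$ is necessary in Corollary \ref{wilson} and in Theorem \ref{arealaw} below.
\end{remark}

\section{LDP for Signatures and Differential Equations}

For quantities which do not depend on the parametrisation, no assumption on the curvature is needed. Let $S_N(x)$ be the lift of a smooth path to the free nilpotent group $G^N(\R^d)$. Fix $\alpha\in(1/3,1/2)$. Let $\mathcal D$ be the closure of the lifts $S_2(x)$ of smooth loops in the $\alpha$-H\"older rough path metric on $[0,2\pi]$.

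\begin{lemma}\label{small}
If $\eps^2n\to0$ and $h$ is a smooth loop, then $S_2(h+\eps X^n)\to S_2(h)$ in $\mathcal D$, in probability.
\end{lemma}

\begin{proof}
Let $V=X^n/\sqrt n$. Each component of $\dot V$ is obtained from white noise on $\T$ by Fourier multipliers of modulus $\sqrt{k/n}\le1$. So $\EE(\int f\,dV^i)^2\le\int f^2$ for deterministic $f$. It follows that $\EE(V^i_t-V^i_s)^2\le|t-s|$. For $i\ne j$, conditioning on $V^i$ gives
\[
\EE\Big(\int_s^t(V^i_r-V^i_s)\,dV^j_r\Big)^2\le|t-s|^2 .
\]
Equivalence of moments on Wiener chaos and Kolmogorov's criterion \cite{FV07,FV10} bound the moments of the homogeneous $\alpha$-H\"older norm of $S_2(V)$, uniformly in $n$. As $\eps X^n=\eps\sqrt n\,V$, the lift of $\eps X^n$ tends to the trivial rough path. The mixed integrals of $h$ and $\eps X^n$ over $[s,t]$ are at most $C\|\eps X^n\|_\alpha|t-s|^{1+\alpha}$.
\end{proof}

\begin{theorem}\label{arealaw}
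Let $\Psi$ be a continuous map from $\mathcal D$ to a metric space, and write $\Psi(x)$ for $\Psi(S_2(x))$. Assume that $\Psi(x\circ\varphi)=\Psi(x)$ for smooth loops $x$ and all $\varphi$ as in Lemma \ref{douglas}. If $\eps^2n\to0$, then $\Psi(\eps X^n)$ satisfies an LDP with rate function
\[
I_\Psi(y)=\lim_{r\to0}\inf\big\{\Area(x):\ x\text{ a smooth loop},\ \operatorname{dist}(\Psi(x),y)<r\big\}.
\]
\end{theorem}

\begin{proof}
We have $I_\Psi(\Psi(x))\le\Area(x)\le\cE(x)$. So \eqref{tail} with $t\to1$ gives the upper bound for every Borel set.

Let $O$ be open and $c>\inf_OI_\Psi$. By Lemma \ref{douglas} there is a smooth loop $h$ with $\Psi(h)\in O$ and $\cE(h)<c$. Subtracting the mean and truncating the Fourier series, we may assume that $h\in\cH_k$ for some $k$. Apply \eqref{shift} to
\[
B=\{x\in\cH_n:\ \Psi(h+x)\in O,\ \Psi(h-x)\in O\}.
\]
By Lemma \ref{small}, $\PP(\eps X^n\in B)\to1$.
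\end{proof}

By Lyons' continuity theorem \cite{Ly}, Theorem \ref{arealaw} applies to the endpoint $Y_{2\pi}$ of
\[
dY=\eps\sum_iV_i(Y)\,dX^{n,i},\qquad Y_0=y_0,
\]
for arbitrary vector fields $V_i\in C_b^\infty$. This is the Freidlin--Wentzell theorem at $H=0$, with the area of the control loop in place of its energy. For the signature the rate can be computed.

\begin{corollary}\label{signature}
Let $N\ge2$ and $\eps^2n\to0$. Then $S_N(\eps X^n)_{2\pi}$ satisfies an LDP in $G^N(\R^d)$. The rate at $g$ is infinite unless the first level of $g$ vanishes. In that case it is the mass norm $|\beta(g)|$ of the L\'evy area $\beta(g)$ of $g$.
\end{corollary}

\begin{proof}
Let $G_k$ be the subgroup generated by the layers of degree at least $k$. Signatures of loops are the elements of $G_2$. For $g\in G_2$, let $a(g)$ be the infimum of the areas of loops with signature $g$. By Stokes' theorem $a(g)\ge|\beta(g)|$.

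Gluing discs shows that $a$ is subadditive. It is also invariant under inversion and under conjugation by $G^N(\R^d)$, and it is multiplied by $t^2$ under dilation by $t$. We show by downward induction that $a=0$ on $G_k$ for $k\ge3$. Let $\zeta$ be in layer $k-1$ and $v\in\R^d$. Modulo $G_{k+1}$, the commutator of $\exp(t^{k-1}\zeta)$ and $\exp(t^{1-k}v)$ equals $\exp[\zeta,v]$. Hence $a(\exp[\zeta,v])\le2t^2a(\exp\zeta)$ for all $t>0$, so it vanishes. These elements generate $G_k$ modulo $G_{k+1}$.

Thus $a(g)$ depends only on $\beta(g)$. Concatenating planar circles gives $a(g)=|\beta(g)|$, which is continuous on $G_2$.
\end{proof}

\begin{remark}
For $N\ge3$ this rate function is not good, since the higher levels cost nothing at speed $\eps^{-2}$. So Theorem \ref{main} does not extend to nilpotent groups of step three or more. We do not determine the slower speeds at which these levels deviate.
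\end{remark}

\section{LDP for Unparametrised Loops}

For the curve itself, much larger cut-offs are allowed. On continuous loops consider the Fr\'echet distance modulo translations,
\[
d_F(x,y)=\inf_{\varphi,\,p}\|x\circ\varphi-y-p\|_\infty,
\]
where $\varphi$ runs over the orientation preserving homeomorphisms of $\T$ and $p\in\R^d$. Put
\[
\mathcal A(\Gamma)=\lim_{r\to0}\inf\{\Area(x):\ x\text{ smooth},\ d_F(x,\Gamma)<r\}.
\]
For a Jordan curve $\Gamma:\T\to\R^d$, let $a(\Gamma)$ be the infimum of $\cE(\Gamma\circ\varphi)$ over continuous, weakly monotone $\varphi$ of degree one. We use the solution of Plateau's problem \cite{Do,Co}. It states that if $a(\Gamma)<\infty$, then the infimum is attained and equals the least area of a disc spanning $\Gamma$, and the Poisson extension of each minimiser is a conformal disc of least area. Let $\mathcal M_\Gamma$ be the set of all translates of minimisers. It is invariant under M\"obius maps.

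\begin{lemma}\label{courant}
Let $\Gamma$ be a Jordan curve, and let $x_j$ be smooth loops of bounded energy with $d_F(x_j,\Gamma)\to0$. After M\"obius maps and translations, a subsequence converges uniformly to $\Gamma\circ\varphi$, with $\varphi$ as above and $\cE(\Gamma\circ\varphi)\le\liminf\cE(x_j)$. Moreover $\mathcal A(\Gamma)=a(\Gamma)$.
\end{lemma}

\begin{proof}
After translations, $\|x_j-\Gamma\circ\varphi_j\|_\infty\to0$ for some homeomorphisms $\varphi_j$. After M\"obius maps, all $\varphi_j$ fix three given points. Let $\theta\in\T$ and let $\delta$ be small. The Courant--Lebesgue lemma \cite{Co} gives $s\in(\delta,\sqrt\delta)$ such that the two points of $\T$ at distance $s$ from $e^{i\theta}$ have images under $x_j$ at distance $O(|\log\delta|^{-1/2})$. As $\Gamma^{-1}$ is uniformly continuous, their images under $\varphi_j$ are close for small $\delta$ and large $j$. The short arc between the two points contains at most one of the three fixed points, so it is mapped to the short arc between their images. Thus $(\varphi_j)$ is equicontinuous, and the first claim follows from the lower semicontinuity of $\cE$.

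With Lemma \ref{douglas} this gives $\mathcal A(\Gamma)\ge a(\Gamma)$. The Fej\'er means of a minimiser give the reverse inequality.
\end{proof}

\begin{theorem}\label{plateau}
Assume that $\eps\log n\to0$.
\begin{enumerate}
\item For every continuous loop $\Gamma$,
\[
\lim_{r\to0}\limsup_{\eps\to0}\eps^2\log\PP\big(d_F(\eps X^n,\Gamma)<r\big)=-\mathcal A(\Gamma),
\]
and the same holds with $\liminf$. For a Jordan curve, $\mathcal A(\Gamma)$ is the least area $a(\Gamma)$.
\item Let $\Gamma$ be a Jordan curve with $a(\Gamma)<\infty$, and let $\delta>0$. For all small $r>0$,
\[
\lim_{\eps\to0}\PP\Big(\inf_{x\in\mathcal M_\Gamma}\sup_D|u^{\eps X^n}-u^x|>\delta\ \Big|\ d_F(\eps X^n,\Gamma)<r\Big)=0 .
\]
\end{enumerate}
Conversely, if $\limsup\eps\log n>0$, then (1) fails for every smooth loop of sufficiently small diameter.
\end{theorem}

\begin{proof}
By Bernstein's inequality, $\|X^n\|_\infty$ is at most twice the maximum of $|X^n|$ over $8n$ equally spaced points. The variance at each point is $O(\log n)$, so $\EE\|X^n\|_\infty\le C\log n$. Hence $\PP(\|\eps X^n\|_\infty\le r)\to1$ for every $r>0$. Borell's inequality \cite{Bo} then shows that, for $c>0$ and small $\eps$, outside an event of probability $e^{-c/\eps^2}$ there is $h\in\cH_n$ with
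\begin{equation}\label{borell}
\cE(h)\le c,\qquad\|\eps X^n-h\|_\infty\le r .
\end{equation}

(1) If also $d_F(\eps X^n,\Gamma)<r$, then $d_F(h,\Gamma)<2r$ and $\Area(h)\le c$. This is impossible when $c<\mathcal A(\Gamma)$ and $r$ is small, which gives the upper bound. If $c>\mathcal A(\Gamma)$ and $r>0$, Lemma \ref{douglas} gives a trigonometric polynomial $h\in\cH$ with $d_F(h,\Gamma)<r/2$ and $\cE(h)<c$. Then \eqref{shift}, with $B$ the uniform ball of radius $r/2$, gives the lower bound for this $r$.

(2) By Lemma \ref{courant} there is $\eta>0$ such that every smooth $h$ with $\cE(h)\le a(\Gamma)+\eta$ and $d_F(h,\Gamma)<\eta$ is within uniform distance $\delta/2$ of $\mathcal M_\Gamma$. Let $r<\min(\eta,\delta)/2$. By \eqref{borell} and the maximum principle, the intersection of the two events in (2) has probability at most $e^{-(a(\Gamma)+\eta)/\eps^2}$. The conditioning event has probability at least $e^{-(a(\Gamma)+\eta/2)/\eps^2}$ for small $\eps$.

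For the converse, assume that $\eps\log n\ge c_0>0$ along a sequence, and let $m=\lfloor\sqrt n\rfloor$. The first component of $X^n$, sampled at $m$ equally spaced points, has a circulant covariance matrix. Its eigenvalues are at least
\[
\min_l\frac m{2\pi}\sum_{k\le n,\ k\equiv l\ (\mathrm{mod}\ m)}\frac1k\ge\frac{\log n}{4\pi}.
\]
Let $\mathcal N$ be a standard normal variable. Anderson's inequality compares the sample with $m$ independent variables of this variance, and gives
\[
\PP\big(\|\eps X^n\|_\infty\le c_0/8\big)\le\PP\Big(|\mathcal N|\le\tfrac14\sqrt{\pi\log n}\Big)^m\le\exp(-c\,n^{1/4}).
\]
This is superexponentially small, because $\eps^{-2}\le c_0^{-2}\log^2n$. As $X^n$ has mean zero, $d_F(\eps X^n,\Gamma)<r$ implies $\|\eps X^n\|_\infty\le\operatorname{diam}\Gamma+2r$. So the $\liminf$ in (1) is $-\infty$ when $\operatorname{diam}\Gamma<c_0/8$, although $\mathcal A(\Gamma)<\infty$ for smooth $\Gamma$.
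\end{proof}

\begin{remark}
Two classical versions of Plateau's problem thus arise from the same Gaussian loop. The Fr\'echet topology gives the discs of Douglas. The topology of currents gives mass minimising real currents (Corollary \ref{currents}).
\end{remark}

\end{document}
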